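\documentclass[a4paper,11pt,leqno]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}

\title{\normalsize\textbf{A SHORT PROOF OF THE SHARP THRESHOLD FOR THE\\
RANDOM WALK ON THE EXCLUSION PROCESS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conchon-Kerjan, Kious and Rodriguez proved that the speed of a random walk
driven by the symmetric exclusion process is strictly increasing in the density
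of particles, and deduced that the onset of ballisticity is sharp. We give a
short proof, valid for their whole class of environments. The main step shows
that, up to a small change of density, the expected displacement is additive
until time $L$, with an error bounded by a power of $\log\log L$. Ellipticity
is enough to open a larger gap between two walks at different densities, and a
maximal inequality shows that one such gap suffices. For the exclusion process,
only the basic coupling is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A random walk in a static random environment on $\Z$ can have zero speed on a
whole interval of parameters. When the environment is an exclusion process,
traps eventually dissolve, but they do so slowly because particles are
conserved. Hil\'ario, Kious and Teixeira \cite{HKT} asked whether an interval of
zero speed survives in this case. Conchon-Kerjan, Kious and Rodriguez
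\cite{CKR} showed that it does not, by means of an elaborate sequence of
couplings. The purpose of this article is to give a simpler proof of their
theorem.

\subsection{Main results}

Let $\eta=(\eta_t)_{t\ge0}$ be the symmetric simple exclusion process (SEP) of
rate $\nu>0$ on $\{0,1\}^\Z$, in which the values at the two ends of each edge
are exchanged at rate $\nu/2$. It starts from the product Bernoulli measure of
density $\rho\in(0,1)$. Fix $0<p_\circ<p_\bullet<1$. The walk $X$ starts at $0$.
At each integer time $n$ it steps to the right with probability $p_\bullet$ if
$\eta_n(X_n)>0$ and with probability $p_\circ$ if $\eta_n(X_n)=0$, and otherwise
it steps to the left. We write $\P^\rho$ for the joint law of $\eta$ and $X$.

Let $H_k$ be the hitting time of $k$ by $X$. With the conventions
$\sup\emptyset=0$ and $\inf\emptyset=1$ for sets of densities, put
\[
\theta_n(\rho)=\P^\rho(H_n<H_{-1}),\qquad
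\theta(\rho)=\lim_n\theta_n(\rho),\qquad
\rho_c=\sup\{\rho:\theta(\rho)=0\}.
\]

\begin{The}\label{T:sharp}
For every $\rho\in(0,1)$ there are $c_1,c_2,c_3\in(0,\infty)$ such that, for all
$n\ge1$,
\begin{enumerate}
\item[(i)] $\theta_n(\rho)\le c_1\exp(-n^{c_2})$ if $\rho<\rho_c$;
\item[(ii)] $\theta_n(\rho)\ge c_3$ if $\rho>\rho_c$.
\end{enumerate}
\end{The}

The second statement concerns the speed. By \cite[Theorem 2.1]{HKT}, there is a
non-decreasing function $v:(0,1)\to\R$ such that, with
$\rho_-=\sup\{\rho:v(\rho)<0\}$ and $\rho_+=\inf\{\rho:v(\rho)>0\}$,
\begin{equation}\label{eq:LLN}
X_n/n\to v(\rho)\quad\P^\rho\text{-a.s.,\quad for all }
\rho\notin\{\rho_-,\rho_+\}.
\end{equation}
This result defines $v$, and it is the only result about the walk that we quote.

\begin{The}\label{T:speed}
The function $v$ is strictly increasing on $(0,1)$, and $\rho_-=\rho_+=\rho_c$.
\end{The}

These are Theorems 1.1 and 1.2 of \cite{CKR}, where (i) is stated with the
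weaker bound $c_1\exp(-(\log n)^{3/2})$. They follow from
Theorem~\ref{T:generic} below, which applies to a class of environments and
contains the general result \cite[Theorem 3.1]{CKR}.

\subsection{Discussion}

\subsubsection{Related works}

The closest work is \cite{CKR}, and we keep its overall plan: compare $v$ with
the mean speed at a finite time and a slightly different density, then show that
this mean speed increases by more than the error made. Three further ideas come
from there. One is to offset two walks in space while their environments are
being coupled. Another is to keep the environments ordered on a growing region.
The third is to separate the walks using an extra particle and ellipticity. Our
contribution is the improved error bound of Section~\ref{sec:approx} and the
martingale argument of Section~\ref{sec:gain} that it makes possible.

Conchon-Kerjan and Palaniappan \cite{CP} have since proved a law of large
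numbers for the same class of environments, outside a countable set of
densities. They also obtain a stretched exponential ballisticity estimate. For
strict monotonicity they rely on \cite{CKR}.

Our mixing condition is a one-sided, averaged relative of cone mixing
\cite{CZ,AHR}. Restarting a coupling of two walks when it fails is a familiar
device for uniformly mixing environments, see \cite{RV}. For the SEP we use the
basic coupling \cite[Chapter VIII]{Lig}, whose discrepancies form a two-species
annihilating system, as in \cite{BL,BCP}. Our bound on their density is a
translation invariant form of the repeated matching argument of Baldasso and
Teixeira \cite{BT}.

\subsubsection{Open questions}

Every comparison below changes the density. The method therefore leaves open the
questions of \cite{CKR} about the critical point itself, such as the continuity
of $v$ at $\rho_c$ and the order of the fluctuations there.

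\subsection{Overview of the proof}

Let $v_L(\rho)=\E^\rho[X_L]/L$. In \cite{CKR}, $v$ is compared with $v_L$ at a
cost of $(\log L)^{100}$ in displacement. Ellipticity only produces gaps of
order $\log L$ before time $L$. Many gaps must then be created, protected and
added up, which accounts for most of that proof. We lower the cost instead.

\medskip\noindent\textbf{First part: a smaller error.}
Let $h_m(\zeta)$ be the expected displacement in $m$ steps when the environment
starts from $\zeta$. We show by induction on $m$ that, at equilibrium, $h_m$
falls below its mean at a slightly lower density by at most $O(1)$, uniformly in
$m$. We then transfer this bound to the environment seen from the walk at a time
$s\le L$. At time $s-T$, with $T$ a power of $\log L$, we couple the environment
with a fresh stationary one. The walk has only $2T+1$ possible positions $T$
steps later, and a union bound over them costs a power of $\log\log L$.

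\medskip\noindent\textbf{Second part: a single gap.}
Couple two walks $X\ge X'$ at different densities monotonically. With
probability bounded below, ellipticity opens a gap between them before time $L$
whose size is a larger power of $\log\log L$. By the first part, the
non-negative martingale $\E[X_L-X'_L\,|\,\cF_t]$ is then large. By Doob's
inequality, so is its mean.

\subsection{Organization of the paper}

Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:main} states the
general theorem and reduces it to two propositions, which are proved in
Sections~\ref{sec:approx} and~\ref{sec:gain}. Section~\ref{sec:SEP} checks our
conditions for the SEP. The appendices are not needed for
Theorems~\ref{T:sharp} and~\ref{T:speed}. Appendix~\ref{app:CKR} shows that the
hypotheses of \cite{CKR} imply ours, and Appendix~\ref{app:PCRW} treats the
Poisson cloud of random walks.

\section{Setup and useful facts}\label{sec:setup}

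\subsection{Notation}

The configuration space $\Sigma$ is $\{0,1\}^\Z$ or $\Z_+^\Z$, with the
coordinatewise order $\preccurlyeq$ and the shifts
$\tau_x\zeta=\zeta(x+\cdot)$. We write $\zeta(I)=\sum_{x\in I}\zeta(x)$ and
$r_+=\max(r,0)$, and $\|\cdot\|_q$ is the $L^q$ norm. Times are integers, except
in the construction of Section~\ref{sec:SEP}. Couplings indexed by initial
configurations are understood to depend measurably on them.

\subsection{A class of dynamic random environments}

Let $J\subseteq\R_+$ be an open interval. An \emph{environment} consists of laws
$(\bP^\zeta)_{\zeta\in\Sigma}$ for a process $\eta=(\eta_t)_{t\ge0}$ started at
$\zeta$, and of probability measures $(\mu_\rho)_{\rho\in J}$ on $\Sigma$, with
the following properties.
\begin{itemize}
\item[(E.1)] \emph{(Markov property).} The process $\eta$ is a time-homogeneous
Markov chain, and under $\bP^\zeta$ the process $(\tau_x\eta_t)_{t\ge0}$ has law
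$\bP^{\tau_x\zeta}$.
\item[(E.2)] \emph{(Stationarity).} Each $\mu_\rho$ is invariant under the
dynamics and under the shifts.
\item[(E.3)] \emph{(Monotonicity).} The law $\bP^\zeta$ is stochastically
increasing in $\zeta$, and $\mu_\rho$ is stochastically increasing in $\rho$.
\end{itemize}
We set $\bP^\rho=\int\bP^\zeta\mu_\rho(d\zeta)$.

\subsection{Random walk}

Let $(U_{x,t})_{x\in\Z,t\ge0}$ be i.i.d.\ uniform variables on $[0,1]$,
independent of the environments. A walk in $\eta$ that is at $x$ at time $t$
steps to the right if $U_{x,t}\le p_\circ$, or if $U_{x,t}\le p_\bullet$ and
$\eta_t(x)>0$. Otherwise it steps to the left. All walks use the same variables
$U$, and start from $0$ at time $0$ unless we say otherwise. Write $\P^\zeta$
and $\P^\rho$ for the annealed laws, and define
\[
h_m(\zeta)=\E^\zeta[X_m],\qquad f_m(\rho)=\E^\rho[X_m]=\mu_\rho(h_m),\qquad
v_m(\rho)=f_m(\rho)/m .
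\]

Let $\cF_t$ be generated by the environments under consideration up to time $t$
and by the $U_{x,s}$ with $s<t$. We say that $\eta$ is \emph{Markov at time $t$}
if, given $\cF_t$, the process $\eta_{t+\cdot}$ has law $\bP^{\eta_t}$. In that
case
\begin{equation}\label{eq:markov}
\E[X_{t+m}\,|\,\cF_t]=X_t+h_m(\xi_t),\qquad\text{where }\xi_t=\tau_{X_t}\eta_t .
\end{equation}
If $\zeta\sim\mu_\rho$ and $Y$ is any random variable with values in a fixed set
of $k$ integers, then summing over these values gives
\begin{equation}\label{eq:union}
\E[\psi(\tau_Y\zeta)]\le k\,\mu_\rho(\psi)\qquad\text{for all }\psi\ge0 .
\end{equation}

\begin{Lem}\label{L:order}
Let $X$ and $X'$ be walks in $\eta$ and $\eta'$ with $X_t-X'_t\in2\Z_+$ at some
time $t$. Suppose that $\eta_s(x)\ge\eta'_s(x)$ whenever $s\ge t$ and
$X_s=X'_s=x$. Then $X_s\ge X'_s$ for all $s\ge t$.
\end{Lem}

\begin{proof}
The difference $X_s-X'_s$ is even and changes by at most $2$ at each step. When
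it is zero, $X$ steps to the right if $X'$ does.
\end{proof}

In particular, the mean of $X_m$ given $\eta$ is a non-decreasing function of
$(\eta_t(x):|x|\le t)$, and so $f_m$ is non-decreasing. Also,
$x\mapsto x+h_m(\tau_x\zeta)$ is non-decreasing on each parity class.

\section{Main results}\label{sec:main}

\subsection{Conditions on the environment}

For two environments $\eta$ and $\eta'$, let
\[
B_t=\{\eta_s(x)<\eta'_s(x)\text{ for some $s\ge t$ and $|x|\le s$}\}.
\]
We impose two conditions. The letter $q$ always denotes an integer $q\ge2$.
\begin{itemize}
\item[(M)] \emph{(Mixing after sprinkling).} There is an integer $a\ge1$ such
that, for all $q$ and all $\rho,\rho'\in J$ with $\rho-\rho'\ge1/q$, there is a
coupling $\Q$ of $\eta\sim\bP^\rho$ and $\eta'\sim\bP^{\rho'}$ with three
properties: $\eta_0$ and $\eta'_0$ are independent; both processes are Markov at
the times $0,1,2,4,8,\dots$; and
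\[
\Q(B_t)\le\exp(-t^{1/a})\qquad\text{for all }t\ge q^a .
\]
\item[(S)] \emph{(Strictness).} The function
$\alpha(\rho)=\mu_\rho(\zeta(0)>0)$ is strictly increasing on $J$.
\end{itemize}
By the first two properties in (M), the whole process $\eta'$ is independent of
$\eta_0$, and $\eta$ is independent of $\eta'_0$.

\subsection{Main result}

\begin{The}\label{T:generic}
Consider an environment satisfying \textup{(M)} and \textup{(S)}. Suppose that
for each $\rho\in J$ there is a constant $v(\rho)$ such that $X_n/n\to v(\rho)$,
$\P^\rho$-a.s. Then $v$ is strictly increasing on $J$.
\end{The}

We first deduce the results of the introduction. The decay rate uses the moment
bound \eqref{eq:moment}, which is proved in Section~\ref{sec:approx} from (M)
alone.

\begin{proof}[Proof of Theorems~\ref{T:sharp} and~\ref{T:speed}]
The SEP satisfies (M) and (S) on $(0,1)$ by Proposition~\ref{P:SEP}. Between any
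two densities there is an open interval avoiding $\rho_\pm$, on which
Theorem~\ref{T:generic} applies by \eqref{eq:LLN}. Since $v$ is non-decreasing,
it is strictly increasing on $(0,1)$. As $v$ vanishes on $(\rho_-,\rho_+)$, we
get $\rho_-=\rho_+$. It remains to prove (ii) for $\rho>\rho_+$ and (i) for
$\rho<\rho_-$, since these also identify $\rho_c$.

Let $\rho>\rho_+$. Then $X_n\to\infty$ a.s. By stationarity there is a $k$ such
that, with positive probability, the walk started from $k$ at time $k$ stays in
$\Z_+$ and tends to infinity. This event is independent of
$\{U_{j,j}\le p_\circ,\ 0\le j<k\}$, which forces $X_j=j$ for $j\le k$. Hence
$\theta_n(\rho)\ge\theta(\rho)>0$.

Let $\rho<\rho_1<\rho_-$ and $w=-v(\rho_1)/3>0$. For large $n$, set
$m=\lfloor\sqrt n\rfloor$ and $q=\lfloor m^{1/(4a)}\rfloor$. Then
$f_m(\rho_1)\le-2wm$, so \eqref{eq:moment} and Markov's inequality give
\[
\mu_\rho(h_m>-wm)\le\big(C_1q^{2a}/(wm)\big)^q\le e^{-q}.
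\]
If $X_{m^2}\ge0$ and $h_m(\xi_{jm})\le-wm$ for all $0\le j<m$, then the $m$
martingale differences $X_{(j+1)m}-X_{jm}-h_m(\xi_{jm})$ add up to at least
$wm^2$. Each is bounded by $2m$. By \eqref{eq:union} and Azuma's inequality,
\[
\theta_n(\rho)\le\P^\rho(X_{m^2}\ge0)\le m(n+1)e^{-q}+e^{-w^2m/8},
\]
which gives (i).
\end{proof}

\subsection{Key propositions and proof of Theorem~\ref{T:generic}}

We work at the time scales
\[
L_q=2^{2^q}.
\]
Both propositions hold under the assumptions of Theorem~\ref{T:generic}.

\begin{Prop}[Approximation of the speed]\label{P:approx}
There is $C=C(a)$ such that, whenever $\rho\pm2/q\in J$ and $L=L_q$,
\[
v_L(\rho-2/q)-Cq^{2a}/L\le v(\rho)\le v_L(\rho+2/q)+Cq^{2a}/L .
\]
\end{Prop}

\begin{Prop}[Gain at finite time]\label{P:gain}
For all $\rho>\rho'$ in $J$ there is $c>0$ such that, for all large $q$ and
$L=L_q$,
\[
v_L(\rho)-v_L(\rho')\ge cq^{3a}/L .
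\]
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
Given $\rho'<\rho$ in $J$, fix $\rho'<\rho_1<\rho_2<\rho$. For large $q$ and
$L=L_q$, the two propositions and the monotonicity of $v_L$ give
\[
v(\rho)-v(\rho')\ge v_L(\rho_2)-v_L(\rho_1)-2Cq^{2a}/L
\ge(cq^{3a}-2Cq^{2a})/L>0.\qedhere
\]
\end{proof}

\section{Finite-time approximation of the speed}\label{sec:approx}

In this section we prove Proposition~\ref{P:approx}. Constants depend only on
$a$. The first lemma bounds the effect of the initial configuration, uniformly
in time.

\begin{Lem}\label{L:stat}
There is $C_1$ such that, for all $m\ge0$, all $q$ and all $\rho,\rho'\in J$
with $\rho-\rho'\ge1/q$, independent configurations $\zeta\sim\mu_\rho$ and
$\zeta'\sim\mu_{\rho'}$ satisfy
\begin{equation}\label{eq:stat}
\big\|(h_m(\zeta')-h_m(\zeta))_+\big\|_q\le C_1q^{2a}.
\end{equation}
Consequently, by Jensen's inequality,
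\begin{equation}\label{eq:moment}
\big\|(f_m(\rho')-h_m)_+\big\|_{L^q(\mu_\rho)}\le C_1q^{2a},\qquad
\big\|(h_m-f_m(\rho))_+\big\|_{L^q(\mu_{\rho'})}\le C_1q^{2a}.
\end{equation}
\end{Lem}

\begin{proof}
Let $\gamma(t)=\exp(-\frac12(t/2)^{1/(2a)})$. Choose $K\ge1$ such that
$4^{a+1}\sum_{t\ge K}t\gamma(t)\le\frac12$, and set $C_1=8K$. We prove
\eqref{eq:stat} by induction on $m$, for all $q,\rho,\rho'$ at once. It is
trivial for $m=0$.

Let $m\ge1$, and let $T$ be the power of two in $[Kq^{2a},2Kq^{2a})$. Under the
coupling $\Q$ of (M), start a walk $X$ in $\eta$ from $T$ and a walk $X'$ in
$\eta'$ from $-T$, both at time $0$. Let $\xi_t$ and $\xi'_t$ be the
environments they see. The pair $(\xi_0,\xi'_0)$ has the law of
$(\zeta,\zeta')$, and by \eqref{eq:markov},
\[
h_m(\xi'_0)-h_m(\xi_0)=2T+\E[X'_m-X_m\,|\,\cF_0].
\]
Let $S$ be the least $t\in\{2T,4T,8T,\dots\}$ such that $\eta_s(x)<\eta'_s(x)$
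for some $s\in[t/2,t)$ and $|x|\le s$, with $S=\infty$ if there is none. The
walks can only meet at points $(x,s)$ with $s\ge T$ and $|x|\le s$. So
$X'_m\le X_m$ on $\{S=\infty\}$, by Lemma~\ref{L:order}. On
$\{S=t\}\in\cF_t$ we apply \eqref{eq:markov} at time $t$ and use
$X'_{m\wedge t}-X_{m\wedge t}\le2t$. This yields
\begin{equation}\label{eq:restart}
(h_m(\xi'_0)-h_m(\xi_0))_+\le2T+\sum_{t=2T,4T,\dots}
\E\big[\mathbf 1_{\{S=t\}}(2t+Z_t)\,\big|\,\cF_0\big],
\end{equation}
where $Z_t=(h_k(\xi'_t)-h_k(\xi_t))_+$ and $k=(m-t)_+<m$.

Let $\bar\zeta\sim\mu_{(\rho+\rho')/2}$ be independent of everything else. Then
\[
Z_t\le(h_k(\xi'_t)-h_k(\bar\zeta))_++(h_k(\bar\zeta)-h_k(\xi_t))_+ .
\]
Each walk has $t+1$ possible positions at time $t$. Hence \eqref{eq:union} and
the induction hypothesis, with $2q$ in place of $q$, give
\[
\|2t+Z_t\|_{2q}\le2t+2(t+1)^{1/(2q)}C_1(2q)^{2a}\le4^{a+1}t\,C_1q^{2a}.
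\]
Moreover $\{S=t\}\subseteq B_{t/2}$ and $q\le(t/2)^{1/(2a)}$, so
$\Q(S=t)^{1/(2q)}\le\gamma(t)$. Take $L^q$ norms in \eqref{eq:restart}. By the
Jensen and Cauchy--Schwarz inequalities, the left-hand side of \eqref{eq:stat}
is at most
\[
4Kq^{2a}+4^{a+1}C_1q^{2a}\sum_{t\ge K}t\gamma(t)\le C_1q^{2a}.\qedhere
\]
\end{proof}

The second lemma transfers bounds at equilibrium to the environment seen from a
moving point. Let $\eta$ be Markov at all times for $(\cF_t)$; this filtration
may also contain a second environment. A \emph{path} is an adapted
integer-valued process $Y$ with $Y_0=0$ and $|Y_{t+1}-Y_t|\le1$. The superscript
of $\E$ indicates the density of $\eta$.

\begin{Lem}\label{L:path}
Let $\rho,\rho'\in J$ with $\rho-\rho'\ge1/q$, and let $L=L_q$. Let $F$ be a
non-decreasing function of $(\eta_t(x):|x|\le t)$ with $|F|\le L$, and set
$\varphi(\zeta)=\bE^\zeta[F]$. For all paths $Y$, all $s\le L$ and all $u\in\R$,
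\begin{align*}
\E^{\rho}\big[(u-\varphi(\tau_{Y_s}\eta_s))_+\big]
&\le C\,\|(u-\varphi)_+\|_{L^q(\mu_{\rho'})}+1/L,\\
\E^{\rho'}\big[(\varphi(\tau_{Y_s}\eta_s)-u)_+\big]
&\le C\,\|(\varphi-u)_+\|_{L^q(\mu_{\rho})}+1/L .
\end{align*}
\end{Lem}

\begin{proof}
Let $T=2^{a(q+2)}$, so that $\Q(B_T)\le L^{-4}$ in (M) and
$(2T+1)^{1/q}\le C$. Put $\psi=(u-\varphi)_+$ and
$\Psi=\max_{|x|\le T}\psi\circ\tau_x$. Since
$\Psi^q\le\sum_{|x|\le T}\psi^q\circ\tau_x$, we have
$\mu_{\rho'}(\Psi)\le C\|\psi\|_{L^q(\mu_{\rho'})}$. For the first inequality it
is therefore enough to show that
\begin{equation}\label{eq:path}
\E^\rho[\psi(\tau_{Y_s}\eta_s)]\le\mu_{\rho'}(\Psi)+1/L .
\end{equation}
If $s<T$, the left-hand side is at most $\mu_\rho(\Psi)$. This is at most
$\mu_{\rho'}(\Psi)$, because $\Psi$ is non-increasing by (E.3).

Suppose that $s\ge T$. Under $\Q$, off the event $B_T$, we have
$F(\tau_x\eta_{T+\cdot})\ge F(\tau_x\eta'_{T+\cdot})$ for all $|x|\le T$. Both
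processes are Markov at time $T$, so
\[
\Psi(\eta_T)\le\Psi(\eta'_T)+2L\,\Q(B_T\,|\,\cF_T).
\]
Now condition on $\eta_0$, which is independent of $\eta'_T$. For
$\mu_\rho$-a.e.\ $\zeta$,
\begin{equation}\label{eq:fresh}
\bE^\zeta[\Psi(\eta_T)]\le\mu_{\rho'}(\Psi)+2L\,\Q(B_T\,|\,\eta_0=\zeta).
\end{equation}
We return to the path $Y$. As $|Y_s-Y_{s-T}|\le T$, we have
$\psi(\tau_{Y_s}\eta_s)\le\Psi(\tau_{Y_{s-T}}\eta_s)$. Apply the Markov property
at time $s-T$, and then \eqref{eq:fresh} with
$\zeta=\tau_{Y_{s-T}}\eta_{s-T}$. By \eqref{eq:union}, the law of this
configuration is at most $(2L+1)\mu_\rho$. The last term of \eqref{eq:fresh}
thus contributes at most $2L(2L+1)L^{-4}\le1/L$, and \eqref{eq:path} follows.

For the second inequality, take $\psi=(\varphi-u)_+$ and exchange the roles of
$(\eta,\rho)$ and $(\eta',\rho')$.
\end{proof}

\begin{Cor}\label{C:path}
Let $\rho,\rho'\in J$ with $\rho-\rho'\ge2/q$. For all paths $Y$ and all
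$s,m\le L_q$,
\[
\E^{\rho}\big[(f_m(\rho')-h_m(\tau_{Y_s}\eta_s))_+\big]\le C_2q^{2a},\qquad
\E^{\rho'}\big[(h_m(\tau_{Y_s}\eta_s)-f_m(\rho))_+\big]\le C_2q^{2a}.
\]
\end{Cor}

\begin{proof}
Let $F$ be the mean of $X_m$ given $\eta$, so that $\varphi=h_m$. Use
Lemma~\ref{L:path} to pass to the density $(\rho+\rho')/2$, and then apply
\eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:approx}]
Cut $[0,L_{2q}]$ into intervals of length $L_q$. On each of them apply
\eqref{eq:markov} and Corollary~\ref{C:path}, with $Y=X$, $m=L_q$ and $2q$ in
place of $q$. This gives
\[
v_{L_{2q}}(\rho-1/q)\ge v_{L_q}(\rho-2/q)-C_2(2q)^{2a}/L_q .
\]
Add these inequalities along $q,2q,4q,\dots$. Since $L_{2q}\ge L_q^2$, the
errors sum to at most $Cq^{2a}/L_q$. Hence, for $r=2^jq$,
\[
v_{L_r}(\rho)\ge v_{L_r}(\rho-2/r)\ge v_{L_q}(\rho-2/q)-Cq^{2a}/L_q .
\]
As $j\to\infty$, the left-hand side tends to $v(\rho)$ by bounded convergence.
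This is the lower bound. The upper bound follows in the same way from the second
inequality of Corollary~\ref{C:path}.
\end{proof}

\section{Quantitative monotonicity at finite time}\label{sec:gain}

In this section we prove Proposition~\ref{P:gain}. Fix
$\rho'<\rho_1<\rho_2<\rho$ and let $\beta=\alpha(\rho_2)-\alpha(\rho_1)$, which
is positive by (S). Take $q$ so large that $\rho-\rho_2$ and $\rho_1-\rho'$ are
at least $2/q$, and set
\[
L=L_q,\qquad M=q^{3a},\qquad G=f_L(\rho)-f_L(\rho').
\]
We will show that $G\ge\beta M/3$ for large $q$.

Applying (E.3) at time $0$ and then one step at a time, couple
$\eta\sim\bP^\rho$ and $\eta'\sim\bP^{\rho'}$ so that
$\eta_t\succcurlyeq\eta'_t$ for all $t$ and both processes are Markov at all
times. The corresponding walks satisfy $X\ge X'$. Thus
\[
V_t=\E[X_L-X'_L\,|\,\cF_t]
\]
is a non-negative martingale with mean $G$. By Doob's maximal inequality, the
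stopping time $\sigma=\inf\{t:V_t\ge M\}$ satisfies
\begin{equation}\label{eq:Doob}
\P(\sigma\le L)\le G/M .
\end{equation}

\subsection{A favourable environment}

Fix $s\le L-2M$, and write $y=X_s$, $t=s+2M$ and $m=L-t$. Let $A_s$ be the event
that
\begin{gather}
\eta_{s+M}(y+M)>0\quad\text{and}\quad\eta'_{s+M}(y+M)=0,\label{eq:extra}\\
h_m(\tau_{y+2M}\eta_t)\ge h_m(\tau_y\eta'_t)-M .\label{eq:keep}
\end{gather}
The first condition provides a site at which the walks can separate. The second
ensures that half of a gap of size $2M$ survives on average.

\begin{Lem}\label{L:good}
For large $q$, we have $\P(A_s)\ge\beta/2$ for all $s\le L-2M$.
\end{Lem}

\begin{proof}
Let $\varphi(\zeta)=\bP^\zeta(\eta_M(M)>0)$, and consider the coupling $\Q$ of
(M) for the densities $\rho-1/q$ and $\rho_2$. Off $B_M$, if the site $M$ is
occupied at time $M$ in the sparser environment, then it is occupied in the
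denser one. Conditioning on the initial state of the latter gives
$\alpha(\rho_2)-\varphi(\zeta)\le\Q(B_M\,|\,\eta_0=\zeta)$ for a.e.\ $\zeta$.
Therefore
\[
\|(\alpha(\rho_2)-\varphi)_+\|_{L^q(\mu_{\rho-1/q})}\le\Q(B_M)^{1/q}\le e^{-q^2}.
\]
Lemma~\ref{L:path}, with the path $X$, now shows that
\[
\P\big(\eta_{s+M}(y+M)>0\big)=\E[\varphi(\tau_y\eta_s)]\ge\alpha(\rho_2)-o(1)
\]
as $q\to\infty$, uniformly in $s$. In the same way, its second inequality,
applied to $\eta'$ and the same path $X$, gives
$\P(\eta'_{s+M}(y+M)>0)\le\alpha(\rho_1)+o(1)$. So \eqref{eq:extra} has
probability at least $\beta-o(1)$.

Both $y+2M$ and $y$ are positions at time $t$ of paths: follow $X$ until time
$s$, then keep moving right, or stand still. Since $f_m(\rho_1)\le f_m(\rho_2)$,
Corollary~\ref{C:path} gives
\[
\E\big[(h_m(\tau_y\eta'_t)-h_m(\tau_{y+2M}\eta_t))_+\big]\le2C_2q^{2a}.
\]
By Markov's inequality, \eqref{eq:keep} fails with probability at most
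$2C_2q^{-a}=o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:gain}}

With $s,y,t,m$ as above, let $D_s$ be the event that
\begin{align*}
&U_{y+j,\,s+j}\le p_\circ\quad\text{for }0\le j<2M,\ j\ne M,\\
&U_{y+M,\,s+M}\in(p_\circ,p_\bullet],\\
&U_{y+M-j,\,s+M+j}>p_\bullet\quad\text{for }0<j<M .
\end{align*}
Given $\cF_s$ and the whole of $\eta$ and $\eta'$, this event has probability at
least $\kappa^{3M}$, where
$\kappa=\min(p_\circ,\,p_\bullet-p_\circ,\,1-p_\bullet)$. The events $A_s$ and
$\{\sigma>s\}$ are determined by this conditioning.

Suppose that $A_s\cap D_s$ occurs. By \eqref{eq:extra}, the walk $X$ makes $2M$
steps to the right after time $s$, so $X_t=y+2M$. The walk in $\eta'$ started
from $y+M$ at time $s+M$ makes $M$ steps to the left. Since
$X'_{s+M}\le X_{s+M}=y+M$, Lemma~\ref{L:order} gives $y-X'_t\in2\Z_+$. By
\eqref{eq:markov}, the remark after Lemma~\ref{L:order} and \eqref{eq:keep},
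\[
V_t\ge\big(y+2M+h_m(\tau_{y+2M}\eta_t)\big)-\big(y+h_m(\tau_y\eta'_t)\big)\ge M .
\]
Together with Lemma~\ref{L:good} and \eqref{eq:Doob}, this shows that
\[
\P(s<\sigma\le s+2M)\ge\kappa^{3M}\,\P(A_s\cap\{\sigma>s\})
\ge\kappa^{3M}\Big(\frac\beta2-\frac GM\Big).
\]
For $s=0,2M,4M,\dots$ the events on the left are disjoint. Hence
\[
1\ge\Big\lfloor\frac L{2M}\Big\rfloor\kappa^{3M}\Big(\frac\beta2-\frac GM\Big).
\]
As $L=2^{2^q}$ and $M=q^{3a}$, the factor $\lfloor L/(2M)\rfloor\kappa^{3M}$
tends to infinity with $q$. Thus $G\ge\beta M/3$ for large $q$.\qed

\section{Exclusion process and the basic coupling}\label{sec:SEP}

For the SEP we take $J=(0,1)$ and let $\mu_\rho$ be the product Bernoulli
measure. Properties (E.1)--(E.3) are classical, see \cite[Chapter VIII]{Lig}.

\begin{Prop}\label{P:SEP}
The SEP satisfies \textup{(M)} and \textup{(S)}.
\end{Prop}

\begin{proof}
Condition (S) holds because $\alpha(\rho)=\rho$. We turn to (M), with constants
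depending only on $\nu$. Let $\rho-\rho'\ge1/q$, and let $\eta_0\sim\mu_\rho$
and $\eta'_0\sim\mu_{\rho'}$ be independent. A site $x$ carries a positive or
negative \emph{discrepancy} at time $t$ if $\eta_t(x)-\eta'_t(x)$ equals $1$ or
$-1$, respectively.

Give each edge a Poisson clock of rate $\nu$, and toss a fair coin at each ring.
The process $\eta$ exchanges its values across the edge if the coin shows heads.
The process $\eta'$ does the same, unless the two ends carry discrepancies of
opposite signs, in which case it exchanges if the coin shows tails. This is well
defined, since in a bounded time interval the edges that do not ring cut $\Z$
into finite pieces. Whatever the state of the pair, each process exchanges across
each edge at rate $\nu/2$. So both are SEPs, Markov at all times. The coupling
has two further properties.
\begin{itemize}
\item[(a)] Its law is shift invariant. Discrepancies move, and vanish in pairs
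of opposite signs, but are never created.
\item[(b)] There is $c\in(0,1)$ such that, for all $t$ and $\ell\ge1$, given
$\cF_t$ and two discrepancies of opposite signs at distance less than $\ell$ at
time $t$, at least one of them vanishes by time $t+\ell^2$ with probability at
least $c$.
\end{itemize}
Indeed, a discrepancy follows the exchanges of $\eta$ until an edge joining it to
an opposite discrepancy rings, and then both vanish. This gives (a). For (b),
let two markers follow the exchanges of $\eta$ from the two sites. Declare their
distance to be $0$ once an edge joining them rings; by then one of the two
discrepancies has vanished. Until that time, the distance is a simple random walk
of rate $2\nu$. By the central limit theorem, it hits $0$ within time $\ell^2$
with probability bounded below.

Let $u(t)=\E[(\eta'_t(0)-\eta_t(0))_+]$ be the density of negative
discrepancies. The density of all discrepancies is $2u(t)+\rho-\rho'$. By shift
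invariance, the mean number going from $0$ to $x$ between times $t$ and $t'>t$
equals the mean number going from $-x$ to $0$. Summing over $x$, we see that the
mean number of discrepancies that are at a given site at time $t$ and vanish by
time $t'$ is $2(u(t)-u(t'))$. In particular $u$ is non-increasing.

Let $N^+$ and $N^-$ be the numbers of positive and negative discrepancies in
$I=\{1,\dots,\ell\}$ at time $t$. They form
\[
\min(N^+,N^-)=N^--(\eta'_t(I)-\eta_t(I))_+
\]
disjoint pairs of opposite signs. Applying (b) to each pair, we obtain
\begin{equation}\label{eq:decay}
2\big(u(t)-u(t+\ell^2)\big)\ge c\,(u(t)-\delta_\ell),\qquad\text{where }
\delta_\ell=\sup_t\frac1\ell\,\E\big[(\eta'_t(I)-\eta_t(I))_+\big].
\end{equation}
The variables $\eta_t(I)$ and $\eta'_t(I)$ are binomial. If
$\eta'_t(I)>\eta_t(I)$, then $\eta_t(I)$ is below its mean, or $\eta'_t(I)$ above
its mean, by at least $\ell/(2q)$. So
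$\delta_\ell\le2e^{-\ell/(2q^2)}$ by Hoeffding's inequality. Iterating
\eqref{eq:decay} $\ell$ times gives
$u(\ell^3)\le(1-c/2)^\ell u(0)+\delta_\ell$. With
$\ell=\lfloor s^{1/3}\rfloor$, it follows that
\[
u(s)\le C\exp(-c's^{1/3}/q^2)\le C\exp(-c's^{1/4})\qquad\text{for }s\ge q^{24}.
\]
Finally, $\Q(B_t)\le\sum_{s\ge t}(2s+1)u(s)$. If $a$ is large enough, this is at
most $\exp(-t^{1/a})$ for all $t\ge q^a\ge2^a$.
\end{proof}

\appendix

\section{The original coupling conditions}\label{app:CKR}

Theorem 3.1 of \cite{CKR} has the same conclusion as Theorem~\ref{T:generic} and
assumes the same law of large numbers. Its other hypotheses are labelled
(P.1)--(P.4) and (C.1)--(C.3), and involve a parameter $\nu>0$. We read them as
they are used there: $\mu_\rho$ is shift invariant, and (C.2) includes its
instance (C.2.2). Then (P.1)--(P.3) contain (E.1)--(E.3), and (P.4) states that
\begin{equation}\label{eq:P4}
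\mu_\rho\big(|\zeta(I)-\rho|I||\ge\varepsilon|I|\big)\le2e^{-c\varepsilon^2|I|}
\end{equation}
for all $\rho\in J$, $\varepsilon\in(0,1)$ and finite intervals $I$. The next
result shows that Theorem~\ref{T:generic} contains that theorem. Its proof uses
the hypotheses of \cite{CKR} but none of its results.

\begin{Prop}
Conditions \textup{(P.1)--(P.4)}, \textup{(C.2)} and \textup{(C.3)} of
\cite{CKR} imply \textup{(M)} and \textup{(S)}.
\end{Prop}

\begin{proof}
Let $\rho-\rho'\ge\varepsilon=1/q$ and $K=\lceil10\nu\rceil+3$. Call a pair
$(\zeta,\zeta')$ \emph{$t$-regular} if
\[
\zeta(I)\ge(\rho'+3\varepsilon/4)|I|\quad\text{and}\quad
\zeta'(I)\le(\rho'+\varepsilon/4)|I|
\]
for all intervals $I\subseteq[-3Kt,3Kt]$ of length at least $t^{1/100}/4$.
Consider (C.2) with $H_1=Kt$, $H_2=3Kt$ and $\ell=\lfloor t^{1/100}\rfloor$, and
(C.2.2) with $H=3Kt$. Their numerical constraints hold for $t\ge q^b$ if $b$ is a
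large constant. For such $t$ and a $t$-regular pair, they provide a coupling of
$\bP^\zeta$ and $\bP^{\zeta'}$ under which both of the following hold with
probability at least $1-\exp(-t^{1/200})$:
\begin{itemize}
\item $\eta_t\succcurlyeq\eta'_t$ on $[-2Kt,2Kt]$;
\item if $\zeta\succcurlyeq\zeta'$ on $[-Kt,Kt]$, then
$\eta_s\succcurlyeq\eta'_s$ on $[-2t,2t]$ for all $s\le t$.
\end{itemize}
Here one uses (C.2) if $\zeta\succcurlyeq\zeta'$ on $[-Kt,Kt]$, and (C.2.2)
otherwise.

Start from independent samples of $\mu_\rho$ and $\mu_{\rho'}$. For each power of
two $t\ge q^b$ such that $(\eta_t,\eta'_t)$ is $t$-regular, run this coupling
during $[t,2t]$. At all other times let the processes evolve independently. Both
are then Markov at the times $0,1,2,4,\dots$. Say that step $t$ succeeds if the
pair is $t$-regular and both conclusions above hold. By stationarity and
\eqref{eq:P4}, a step $t\ge q^b$ fails with probability at most
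$2\exp(-t^{1/200})$, if $b$ is large. If steps $t/2$ and $t$ succeed, the
environments are ordered on $[-2t,2t]$ throughout $[t,2t]$. Hence, for
$r\ge4q^b$, the event $B_r$ forces some step $t>r/4$ to fail. Summing over these
steps gives (M) for large $a$.

We turn to (S). Let $\rho>\rho'$. For each $\ell\ge1$, condition (C.3) provides
$\delta>0$ with the following property. If $\zeta\succcurlyeq\zeta'$ and
\begin{equation}\label{eq:C3}
\zeta([0,\ell])>\zeta'([0,\ell]),\qquad
\zeta'([-3\ell+1,3\ell])\le6(\rho'+1)\ell,
\end{equation}
then under some coupling of $\bP^\zeta$ and $\bP^{\zeta'}$ the event
$\{\eta_\ell(0)>0=\eta'_\ell(0)\}$ has probability at least $2\delta$, while
$\{\eta_\ell(0)<\eta'_\ell(0)\}$ has probability at most $\delta$. Thus, for
$\zeta\succcurlyeq\zeta'$, the difference
\[
\bP^\zeta(\eta_\ell(0)>0)-\bP^{\zeta'}(\eta_\ell(0)>0)
\]
is at least $\delta$ under \eqref{eq:C3}, and it is always non-negative by (E.3).
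Average it over an ordered coupling of $\mu_\rho$ and $\mu_{\rho'}$. The average
is $\alpha(\rho)-\alpha(\rho')$ by stationarity. It is positive because, by
\eqref{eq:P4}, the event \eqref{eq:C3} has positive probability for large $\ell$.
\end{proof}

\section{The Poisson cloud of random walks}\label{app:PCRW}

In this environment, particles perform independent lazy simple random walks in
discrete time, and $\mu_\rho$ is the product of Poisson laws of mean $\rho$.
Properties (E.1)--(E.3) are standard. Strict monotonicity is a local property,
so we may take $J$ bounded and let constants depend on it.

\begin{Prop}
The Poisson cloud of random walks satisfies \textup{(M)} and \textup{(S)}.
\end{Prop}

\begin{proof}
Condition (S) holds because $\alpha(\rho)=1-e^{-\rho}$. For (M) we use a standard
coupling, see for instance \cite[Section 2]{JRS}, started from independent
configurations. At each time and site, pair as many unpaired particles of $\eta$
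as possible with unpaired particles of $\eta'$, choosing them uniformly at
random. Paired particles move together forever, and all other moves are
independent. The discrepancies are the unpaired particles.

Property (a) of Section~\ref{sec:SEP} is clear. For (b), it is enough that the
independent walks driving the two discrepancies meet. Their difference is a
centred aperiodic walk with bounded steps. By the local central limit theorem,
its mean number of visits to $0$ up to time $\ell^2$ is at least $c\ell$ from any
starting point in $(-\ell,\ell)$, and at most $C\ell$ from $0$. So it hits $0$ by
that time with probability at least $c/C$. Finally,
\[
(\eta'_t(I)-\eta_t(I))_+\le\eta'_t(I)\,\mathbf 1_{\{\eta'_t(I)>\eta_t(I)\}},
\]
so the Cauchy--Schwarz inequality and Chernoff's bound for Poisson variables give
$\delta_\ell\le Ce^{-c\ell/q^2}$. The rest of the proof of
Proposition~\ref{P:SEP} applies unchanged.
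\end{proof}

\end{document}
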